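\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\parskip \medskipamount
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}

\title{Percolation outside Poisson obstacles: a topological characterization and the critical growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We remove from $\mathbb R^d$, $d\ge 2$, the unit neighborhoods of a Poisson process of arbitrary closed sets, and ask which obstacles leave an unbounded vacant component at low intensity. For a class of obstacles that is stable under similarities and under taking closed subsets, we show that this happens for every intensity measure of bounded density if, and only if, all limits of obstacles have topological dimension at most $d-2$. Their Hausdorff dimension may be arbitrarily close to $d$. We then prove that, whatever the shape of the obstacles, a volume growth of at most $R^{d-1}(\log R)^{-a}$ is sufficient when $a>1$, and is not when $a<1$. The positive results use no Markov property, isotropy or stationarity.
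\newline
MSC 2020 \emph{subject classifications.} 60K35, 60D05.
\end{abstract}

\section{Introduction}

Does a sparse Poisson process of large obstacles leave a way to infinity? This is a basic question about any percolation model built from such a process, and the positive answer has usually been the harder half of the proof that the phase transition is nontrivial. For random walk trajectories it was obtained by Sznitman~\cite{Sz10} in dimension $d\ge 7$, and by Sidoravicius and Sznitman~\cite{SS} for all $d\ge 3$; see~\cite{R} for a short proof. For isotropic cylinders, Tykesson and Windisch~\cite{TW} treated the case $d\ge 4$ and left open the case $d=3$, which was solved by Hil\'ario, Sidoravicius and Teixeira~\cite{HST}. Lines and affine subspaces parallel to the axes of $\mathbb Z^d$ were considered in~\cite{AHLS,HS}, and balls with unbounded radii in~\cite{ATT,Pen}.

Each of these proofs relies on a special feature of the model, such as the Markov property, the Haar measure on lines, or a product structure. Most of them also look for the infinite path inside a plane or a fixed surface, where duality is available. This may be hopeless: for cylinders in $\mathbb R^3$, the vacant set does not percolate in a given plane, however small the intensity~\cite{TW}.

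The question has so far been raised and answered one model at a time. Here we address it for general obstacles, and identify the property of a \emph{single} obstacle that decides the answer. To our knowledge no such criterion was known, even for curves in $\mathbb R^3$.

Let $d\ge 2$, and write $B(x,r)$ for the open Euclidean ball. We equip the space of closed subsets of $\mathbb R^d$ with the Fell topology (local Hausdorff convergence), see Section~\ref{sec.notation}. A measure $Q$ on nonempty closed sets is called \textit{admissible} if it has bounded density, in the sense that
\begin{equation}\label{admissible}
\sup_{x\in \mathbb R^d}\ Q\big(F\cap B(x,1)\neq \emptyset\big)<\infty.
\end{equation}
It is called \textit{stationary} if it is invariant by translations. For $u>0$, let $\eta_u$ be a Poisson process with intensity $uQ$. Its points are the \textit{obstacles}, and the \textit{vacant set} is the open set
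$$\mathcal V^u=\{x\in \mathbb R^d : {\rm dist}(x,F)>1 \text{ for all }F\in \eta_u\}.$$
Let $\theta(u)$ be the probability that the origin lies in an unbounded connected component of $\mathcal V^u$, and let
$$u_*=\sup\{u>0 : \mathbb P(\mathcal V^u\text{ has an unbounded component})>0\},$$
with $\sup\emptyset=0$. We want to know when $u_*>0$. (Its finiteness is a separate matter, and fails for instance for parallel cylinders.)

Say that a closed set $F$ is \textit{non-separating} if $B\setminus F$ is nonempty and connected for every open ball $B$. By classical results of dimension theory~\cite{Al,HW}, this means that $F$ has topological dimension at most $d-2$. The proofs of our theorems only use the first formulation.

\begin{dfn}\label{def.permeable}
For a class $\mathcal F$ of closed sets, let $\overline{\mathcal F}$ be the closure of $\{x+rF : F\in \mathcal F,\ x\in \mathbb R^d,\ r>0\}$. The class $\mathcal F$ is called \emph{permeable} if all the sets in $\overline{\mathcal F}$ are non-separating.
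\end{dfn}

Our main result is that this topological condition is the right one.

\begin{thm}\label{thm.top}
Let $\mathcal F$ be a class of closed subsets of $\mathbb R^d$.
\begin{enumerate}
\item If $\mathcal F$ is permeable, then $u_*>0$ for every admissible measure $Q$ carried by $\mathcal F$. Moreover, $\theta(u)\to 1$ as $u\to 0$, and there are positive constants $u_0,c,C$, such that for all $u\le u_0$ and $R\ge 1$,
\begin{equation}\label{stretched}
\mathbb P\big(B(0,R)\text{ meets no unbounded component of }\mathcal V^u\big)\le C\exp(-R^c).
\end{equation}
\item Assume that $\mathcal F$ is stable under similarities and under taking closed subsets. If $\mathcal F$ is not permeable, then $u_*=0$ for some stationary admissible measure $Q$ carried by $\mathcal F$.
\end{enumerate}
\end{thm}

Affine subspaces of dimension at most $d-2$ form a permeable class. The first part thus contains the supercritical phases of~\cite{HST,TW}, and allows any distribution of directions. However, it is not a statement about small obstacles. In $\mathbb R^3$, the similar copies of the Menger sponge form a permeable class, since by self-similarity any limit is locally contained in a finite union of sponges, and so has topological dimension at most one. Yet the sponge has Hausdorff dimension $\log 20/\log 3>2$. In the same way, self-similar Cantor sets give permeable classes with Hausdorff dimension as close to $d$ as one wishes. By contrast, the second part shows that flat discs of codimension one can trap the vacant set at all intensities.

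One may think of Theorem~\ref{thm.top} as a probabilistic version of the sum theorem of dimension theory, by which a countable union of closed sets of dimension at most $d-2$ cannot disconnect $\mathbb R^d$.

Our second result makes no assumption on the shape of the obstacles, and only involves their size. Set
$$\widehat F=\{z\in \mathbb Z^d : {\rm dist}(z,F)\le 2\},\qquad q(R,t)=\sup_{x\in \mathbb R^d}Q\big(|\widehat F\cap B(x,R)|>t\big).$$

\begin{thm}\label{thm.growth}
\begin{enumerate}
\item Let $Q$ be admissible, and assume one of the following:
\begin{itemize}
\item[(a)] for some $s<d-1$, one has $\sum_{k\ge 1}q(2^k,2^{ks})<\infty$;
\item[(b)] for some $a>1$, the function $R\mapsto q\big(R,R^{d-1}(\log R)^{-a}\big)$ decays faster than any power of $R$.
\end{itemize}
Then for $u$ small enough, $\mathcal V^u$ almost surely has an unbounded component, and $\theta(u)\to 1$ as $u\to 0$.
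\item For every $a\in(0,1)$, there are a constant $C$ and a stationary admissible measure $Q$ with $u_*=0$, such that for $Q$-almost every $F$,
\begin{equation}\label{growth}
|\widehat F\cap B(x,R)|\le \frac{C R^{d-1}}{(\log R)^a},\qquad \text{for all }x\in \mathbb R^d\text{ and }R\ge 2.
\end{equation}
\end{enumerate}
\end{thm}

If~\eqref{growth} holds with some $a>1$, then (b) holds with any exponent in $(1,a)$. So the critical growth rate is $R^{d-1}/\log R$, up to a factor $(\log R)^{o(1)}$. We do not know what happens at $a=1$. Condition (a) is suited to random obstacles. For example it holds for random interlacements when $d\ge 4$, with any $s\in(2,d-1)$, because the time spent by a random walk in a ball of radius $R$ has an exponential tail on the scale $R^2$. The borderline case of random interlacements in $\mathbb Z^3$, proved in~\cite{SS}, is not covered by either theorem.

Since $Q$ may have atoms and need not be stationary, both theorems apply to deterministic families of sets. This gives the following extension of the existence of a supercritical phase in~\cite{AHLS,HS}.

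\begin{cor}\label{cor.lattice}
Let $(A_i)_{i\in I}$ be nonempty subsets of $\mathbb Z^d$, such that the number of them containing a given site is uniformly bounded. Assume either that they form a permeable class, or that they all satisfy~\eqref{growth} with the same $C$ and the same $a>1$. Remove each $A_i$ from $\mathbb Z^d$ independently with probability $p$. If $p$ is small enough, then almost surely the remaining sites contain an infinite cluster.
\end{cor}

Let us describe the argument. If the vacant set does not percolate, then the obstacles cover the boundary of a large finite set. We coarse-grain this set by the recursive majority rule, and use the result to build a probability measure on its boundary. This measure has two properties. It is an exact average of measures of the same kind at the previous scale, and it gives little mass to each single obstacle. For a permeable class, the second property holds because at every scale each obstacle misses one of the pieces in the average. We then study the total mass of all the obstacles, maximized over these measures. The second property makes this maximum strongly concentrated, and the first one shows that its mean barely increases from one scale to the next. It therefore stays below one, and the boundary cannot be covered. At no point do we need distant boxes to be nearly independent.

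Several ingredients are borrowed. The reduction of a large obstruction to a hierarchy of smaller ones follows the cascading events and tree embeddings of Sznitman~\cite{Sz12} and R\'ath~\cite{R}. The majority rule is the block spin transformation of~\cite{NvL}. Maximizing a random weight over a family of sets, scale by scale, is familiar from greedy lattice animals~\cite{CGGK,Mar}. The concentration inequality is due to Boucheron, Lugosi and Massart~\cite{BLM00}. We also mention that Hirsch and Jahnel~\cite{HJ} recently used a different bound on the effect of a single line, in a renormalization scheme for Cox percolation in the plane.

Section~\ref{sec.prelim} contains the concentration inequality and the construction of the measures. In Section~\ref{sec.criterion} we prove a general criterion, Proposition~\ref{prop.main}. Theorem~\ref{thm.top} is proved in Section~\ref{sec.top}, and Theorem~\ref{thm.growth} and Corollary~\ref{cor.lattice} in Section~\ref{sec.growth}.

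\section{Preliminaries}\label{sec.prelim}

\subsection{Notation and discretization}\label{sec.notation}

We write $|A|$ for the cardinality of $A$, ${\rm Vol}(A)$ for its Lebesgue measure, and $A^r$ for its closed $r$-neighborhood. The notation $f\lesssim g$ means that $f\le Cg$, for a constant $C$ that does not depend on the scale under consideration.

The Fell topology on closed subsets of $\mathbb R^d$ is generated by the sets $\{F: F\cap K=\emptyset\}$, with $K$ compact, and $\{F : F\cap U\neq\emptyset\}$, with $U$ open. With the empty set included, this space is compact and metrizable, see~\cite[Section 12.2]{SW}. In particular $\overline{\mathcal F}$ is compact, and it is invariant by translations and dilations. If $x$ is a Lebesgue density point of $F$, then $r(F-x)\to \mathbb R^d$ as $r\to \infty$. Hence
\begin{equation}\label{density}
\text{if some }F\in \overline{\mathcal F}\text{ has }{\rm Vol}(F)>0,\text{ then }\mathbb R^d\in \overline{\mathcal F}.
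\end{equation}

A site of $\mathbb Z^d$ is called \textit{occupied} if it belongs to $\widehat F$ for some $F\in\eta_u$, and \textit{free} otherwise. A \textit{free cluster} is a nearest neighbor connected component of free sites. The segment between two neighboring free sites lies in $\mathcal V^u$, so an infinite free cluster is contained in an unbounded component of $\mathcal V^u$. We denote by $E_F$ the set of edges of $\mathbb Z^d$ with at least one endpoint in $\widehat F$.

\subsection{Maxima of Poisson sums}

We use the following inequality of~\cite{BLM00}, see also~\cite[Theorem 6.12]{BLM13}. Let $W\ge 0$ be a function of independent random variables $X_1,\dots,X_N$, and for each $i$ let $W_i$ be a function of $(X_j)_{j\neq i}$. Assume that $0\le W-W_i\le 1$ for all $i$, and that $\sum_i(W-W_i)\le W$. Then for all $\lambda>0$,
\begin{equation}\label{selfbounding}
\mathbb E[e^{\lambda W}]\le \exp\big((e^\lambda-1)\,\mathbb E[W]\big).
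\end{equation}

\begin{lem}\label{lem.conc}
Let $b,m>0$.
\begin{enumerate}
\item Let $\eta$ be a Poisson process with finite intensity measure $\nu$, let $\mathcal H$ be a finite family of measurable functions with values in $[0,b]$, and let $Z=\max_{h\in \mathcal H}\sum_{x\in\eta}h(x)$. If $\mathbb E[Z]\le m$, then for all $\lambda>0$,
\begin{equation}\label{expmoment}
\mathbb E[e^{\lambda Z/b}]\le \exp\big((e^\lambda-1)\,m/b\big).
\end{equation}
\item If $Z_1,\dots,Z_M$ are nonnegative random variables that satisfy~\eqref{expmoment}, with any joint law, then
$$\mathbb E\big[\max_{i\le M}Z_i\big]\le \big(\sqrt m+\sqrt{b\log M}\big)^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $|\nu|$ be the total mass of $\nu$, and take $N\ge |\nu|$. Let $X_1,\dots,X_N$ be independent, with law $\nu/N+(1-|\nu|/N)\delta_\dagger$, where $\dagger$ is an extra point at which all $h\in \mathcal H$ vanish. Set
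$$W=\frac 1b\max_{h\in\mathcal H}\sum_{j}h(X_j),\qquad W_i=\frac 1b\max_{h\in\mathcal H}\sum_{j\neq i}h(X_j).$$
If $h^*$ attains the first maximum, then $0\le W-W_i\le h^*(X_i)/b$, and so~\eqref{selfbounding} applies. As $N\to\infty$, the process of the points $X_j\neq\dagger$ converges to $\eta$ in total variation. The number of these points bounds $W$, and each of its exponential moments is bounded uniformly in $N$. We can thus pass to the limit on both sides of~\eqref{selfbounding}, which gives~\eqref{expmoment}.

For the second part, let $\lambda\in(0,1)$, so that $e^\lambda-1\le \lambda/(1-\lambda)$. By Jensen's inequality,
$$\mathbb E\big[\max_{i\le M}Z_i\big]\le \frac b\lambda\log\sum_{i\le M}\mathbb E[e^{\lambda Z_i/b}]\le \frac{b\log M}{\lambda}+\frac m{1-\lambda}.$$
The infimum over $\lambda$ of the right-hand side is the announced bound.
\end{proof}

\subsection{Dominoes and their measures}\label{sec.domino}

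Fix a sequence of integers $\ell_n\ge 2$, $n\ge 1$, and set
$$L_0=1,\qquad L_n=\ell_nL_{n-1},\qquad M_n=2d\,\ell_n^d,\qquad \Lambda_n=[0,L_n)^d\cap \mathbb Z^d.$$
An \textit{$n$-cube} is a set $L_nz+\Lambda_n$, with $z\in \mathbb Z^d$. Two $n$-cubes are \textit{adjacent} if the corresponding points $z$ are nearest neighbors, and their union is then called an \textit{$n$-domino}. Thus $0$-cubes are sites and $0$-dominoes are edges. For $n\ge 1$, the \textit{children} of an $n$-cube or of an $n$-domino are the $(n-1)$-cubes that it contains. The children of an $n$-domino $D$ form a grid of size $2\ell_n\times\ell_n\times\dots\times\ell_n$, up to the order of the coordinates. The \textit{subdominoes} of $D$ are the $(n-1)$-dominoes that it contains. They are the edges of this grid, and there are at most $M_n$ of them.

Let $\sigma$ be a coloring of the sites of $\mathbb Z^d$ in black and white. We extend it to all cubes by induction: an $n$-cube is black if at least half of its children are black, and is white otherwise. A domino is \textit{mixed} if its two cubes have different colors.

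\begin{lem}\label{lem.mixed}
Let $D$ be a mixed $n$-domino, with $n\ge 1$. Then each color is carried by at least a quarter of the children of $D$, and $D$ has at least $\ell_n^{d-1}/16$ mixed subdominoes.
\end{lem}

\begin{proof}
At least half of the children of the black cube are black, and at least half of the children of the white cube are white. This proves the first claim.

It follows that there are at least $\ell_n^{2d}/4$ pairs $(x,y)$ made of a black child and a white child. Join $x$ to $y$ in the grid by the shortest path that adjusts the coordinates in increasing order. This path uses at least one mixed subdomino. It can use a given edge of direction $i$ only if $x$ agrees with this edge in the coordinates $j>i$, and $y$ agrees with it in the coordinates $j<i$. This leaves at most $2\ell_n^d\cdot 2\ell_n$ pairs for each edge, and the second claim follows.
\end{proof}

We now attach to every mixed domino $D$ a probability measure $\mu_D^\sigma$ on the edges of $\mathbb Z^d$. If $D$ is a mixed $0$-domino, then $\mu^\sigma_D$ is the Dirac mass at the edge $D$. If $D$ is a mixed $n$-domino with $n\ge 1$, and $\mathcal M$ is the set of its mixed subdominoes, which is nonempty by Lemma~\ref{lem.mixed}, we let
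\begin{equation}\label{def.mu}
\mu_D^\sigma=\frac 1{|\mathcal M|}\sum_{D'\in\mathcal M}\mu_{D'}^\sigma.
\end{equation}
By induction, $\mu^\sigma_D$ only depends on the restriction of $\sigma$ to $D$, and it is carried by the edges contained in $D$ whose endpoints have different colors.

The \textit{influence} of a closed set $F$ on a domino $D$ is
$$I_D(F)=\max_\sigma\ \mu_D^\sigma(E_F)\ \in[0,1].$$
Here and below, the maximum is over the finitely many colorings of $D$ for which $D$ is mixed. Note that $I_D(F)$ is a function of $\widehat F\cap D$, and vanishes when this set is empty.

\begin{lem}\label{lem.size}
For any $n$-domino $D$ and any closed set $F$,
$$I_D(F)\le 2d\,(32d)^n\cdot\frac{|\widehat F\cap D|}{L_n^{d-1}}.$$
\end{lem}

\begin{proof}
An edge is contained in at most $2d$ dominoes of any given level. By~\eqref{def.mu} and Lemma~\ref{lem.mixed}, the largest possible mass of an edge is thus multiplied by at most $32d/\ell_n^{d-1}$ from level $n-1$ to level $n$. So all atoms of $\mu_D^\sigma$ are at most $(32d)^nL_n^{1-d}$. Finally, $D$ contains at most $2d\,|\widehat F\cap D|$ edges of $E_F$.
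\end{proof}

\section{A general criterion}\label{sec.criterion}

The next proposition says that the obstacles cannot disconnect space together, if each of them has a small influence on large dominoes.

\begin{prop}\label{prop.main}
Let $Q$ be admissible, let $(\ell_n)$ be as in Section~\ref{sec.domino}, and let $(b_n)_{n\ge 0}$ be positive numbers. Set $\varepsilon_n=\sup_D Q(I_D(F)>b_n)$, where the supremum is over all $n$-dominoes. Assume that
\begin{equation}\label{hyp.main}
\sum_{n\ge 0}\sqrt{b_n\log M_{n+1}}<\infty,\qquad\text{and}\qquad\sum_{n\ge 0}M_{n+1}\,\varepsilon_n<\infty.
\end{equation}
Then there exist $u_0>0$ and $k_0\ge 0$, such that for all $u\le u_0$ and $k\ge k_0$,
\begin{equation}\label{concl.main}
\mathbb P(\Lambda_k\text{ meets no infinite free cluster})\le \sum_{n\ge k}\Big(e^{-1/(4b_n)}+M_{n+1}\,\varepsilon_n\Big)<\infty.
\end{equation}
In particular, for $u\le u_0$ there is almost surely an infinite free cluster, and $\theta(u)\to 1$ as $u\to 0$.
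\end{prop}

The proof is based on the random variables
$$Z_D=\max_\sigma\sum_{F\in\eta_u}\mu_D^\sigma(E_F).$$
We need two lemmas about them. The first one is deterministic.

\begin{lem}\label{lem.cut}
If $\Lambda_k$ meets no infinite free cluster, then there exist $n\ge k$ and an $n$-domino $D\subset\Lambda_{n+1}$ with $Z_D\ge 1$.
\end{lem}

\begin{lem}\label{lem.tail}
Assume~\eqref{hyp.main}. There exist $u_0>0$ and $k_0\ge 0$, such that for all $u\le u_0$, all $n\ge k_0$ and all $n$-dominoes $D$,
$$\mathbb P(Z_D\ge 1)\le e^{-1/(2b_n)}+\varepsilon_n.$$
\end{lem}

We first deduce the proposition from them.

\begin{proof}[Proof of Proposition~\ref{prop.main}]
By~\eqref{hyp.main}, we may increase $k_0$ so that $b_n\log M_{n+1}\le 1/4$ for all $n\ge k_0$. For these $n$ one has $M_{n+1}e^{-1/(2b_n)}\le e^{-1/(4b_n)}$. The number of $n$-dominoes in $\Lambda_{n+1}$ is at most $M_{n+1}$, so the two lemmas and a union bound give the first inequality in~\eqref{concl.main}. The series converges, because $e^{-1/(4b_n)}\le 4b_n$ and~\eqref{hyp.main} implies $\sum b_n<\infty$.

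Letting $k\to\infty$ shows that an infinite free cluster exists almost surely. If $\Lambda_k$ meets such a cluster and has no occupied site, then the origin belongs to the cluster. For fixed $k$, the probability that $\Lambda_k$ has an occupied site is $O(u)$ by~\eqref{admissible}. Letting $u\to 0$ and then $k\to\infty$ gives $\theta(u)\to 1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.cut}]
Let $S$ be the union of $\Lambda_k$ and of the free clusters that meet it. By assumption $S$ is finite. Let $\sigma$ be the coloring in which $S$ is black and its complement is white. Any edge with endpoints of different colors has an occupied endpoint. Indeed, if $x\in S$ is free, then its free cluster meets $\Lambda_k$, and so all the free neighbors of $x$ are in $S$. Hence, for every domino $D$ that is mixed for $\sigma$,
\begin{equation}\label{covered}
Z_D\ge \mu_D^\sigma\Big(\bigcup_{F\in\eta_u}E_F\Big)=1.
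\end{equation}

It remains to find a mixed domino. The cube $\Lambda_k$ is black, since all its sites are. On the other hand, a black $n$-cube contains at least $2^{-n}L_n^d\ge 2^n$ black sites, so $\Lambda_n$ is white for all large $n$. There is thus some $n\ge k$ such that $\Lambda_n$ is black and $\Lambda_{n+1}$ is white. Then $\Lambda_{n+1}$ has both a black child and a white child. It therefore has two adjacent children of different colors, and these form a mixed $n$-domino.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.tail}]
Assume that $u\le 1$, and let $m_n=\sup_D\mathbb E[Z_D]$, where the supremum is over all $n$-dominoes. Since $Z_D$ is at most the number of obstacles $F$ such that $\widehat F$ meets $D$, it follows from~\eqref{admissible} that for some constant $C_1$,
\begin{equation}\label{seed}
m_n\le C_1uL_n^d.
\end{equation}

Given an $n$-domino $D$, define $Z^*_D$ in the same way as $Z_D$, but with the sum restricted to the obstacles such that $0<I_D(F)\le b_n$. These form a Poisson process with finite intensity. Let $Y_D$ be the number of obstacles with $I_D(F)>b_n$. Then
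\begin{equation}\label{split}
Z^*_D\le Z_D\le Z^*_D+Y_D,\qquad\text{and}\qquad\mathbb E[Y_D]\le\varepsilon_n.
\end{equation}
By the first part of Lemma~\ref{lem.conc}, the variable $Z_D^*$ satisfies~\eqref{expmoment} with $b=b_n$ and any $m>m_n$.

Now let $D$ be an $(n+1)$-domino. By~\eqref{def.mu}, each sum $\sum_F\mu_D^\sigma(E_F)$ is an average of sums $\sum_F\mu_{D'}^\sigma(E_F)$ over mixed subdominoes $D'$. Therefore, with $D'$ ranging over all the subdominoes of $D$,
$$Z_D\le \max_{D'}Z_{D'}\le \max_{D'}Z^*_{D'}+\sum_{D'}Y_{D'}.$$
Write $\beta_n=\sqrt{b_n\log M_{n+1}}$. Taking expectations and using the second part of Lemma~\ref{lem.conc}, we get
$$m_{n+1}\le\big(\sqrt{m_n}+\beta_n\big)^2+M_{n+1}\varepsilon_n.$$
In particular, whenever $m_n\le 1$ and $\beta_n\le 1$,
\begin{equation}\label{recursion}
m_{n+1}\le m_n+3\beta_n+M_{n+1}\varepsilon_n.
\end{equation}
By~\eqref{hyp.main}, we can choose $k_0$ such that $\sum_{n\ge k_0}(3\beta_n+M_{n+1}\varepsilon_n)\le 1/8$. This choice does not depend on $u$. By~\eqref{seed}, we can then choose $u_0\in(0,1]$ such that $m_{k_0}\le 1/8$ for all $u\le u_0$. For such $u$, induction in~\eqref{recursion} gives $m_n\le 1/4$ for all $n\ge k_0$.

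Finally, let $D$ be an $n$-domino with $n\ge k_0$. By~\eqref{split}, Markov's inequality, and~\eqref{expmoment} with $\lambda=1$ and $m=1/4$,
$$\mathbb P(Z_D\ge 1)\le \mathbb P(Z^*_D\ge 1)+\mathbb P(Y_D\ge 1)\le \exp\Big(\frac{(e-1)/4-1}{b_n}\Big)+\varepsilon_n.$$
Since $(e-1)/4\le 1/2$, the lemma is proved.
\end{proof}

\section{Proof of Theorem~\ref{thm.top}}\label{sec.top}

\subsection{Permeable classes: proof of $u_*>0$}

Here we take $\ell_n=\ell$ constant, and write $M=2d\ell^d$. The first step turns permeability into a uniform discrete statement.

\begin{lem}\label{lem.compact}
Let $\mathcal F$ be permeable. If $\ell$ is large enough, then the following holds for all $F\in\mathcal F$, all $n\ge 1$, and all $n$-dominoes $D$. There is a connected set of children of $D$, all disjoint from $\widehat F$, that contains more than three quarters of the children of $D$.
\end{lem}

\begin{proof}
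Let $\Delta$ be the open box $(0,2)\times(0,1)^{d-1}$. The other $d-1$ orientations are treated in the same way.

Fix $G\in\overline{\mathcal F}$. Since $\mathbb R^d\notin\overline{\mathcal F}$, we have ${\rm Vol}(G)=0$ by~\eqref{density}. We claim that $\Delta\setminus G$ is connected. Indeed, any two of its points can be joined by a finite chain of open balls contained in $\Delta$, in which consecutive balls overlap. Each ball remains connected when $G$ is removed, and each overlap remains nonempty.

By inner regularity, some finite union of closed balls contained in $\Delta\setminus G$ has volume larger than $\frac34{\rm Vol}(\Delta)$. Joining these balls by polygonal paths, we obtain a connected compact set $K\subset\Delta\setminus G$ with ${\rm Vol}(K)>\frac34{\rm Vol}(\Delta)$. For some $\delta>0$, the set $G$ is disjoint from the compact set $K^\delta$, and this remains true on a Fell neighborhood of $G$. Since $\overline{\mathcal F}$ is compact, finitely many such neighborhoods cover it. We conclude that there is one $\delta>0$ such that every $G\in\overline{\mathcal F}$ admits a connected compact set $K\subset\Delta$ with
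$${\rm Vol}(K)>\tfrac34{\rm Vol}(\Delta),\qquad\text{and}\qquad G\cap K^\delta=\emptyset.$$

Assume that $\delta\ell>2+\sqrt d$. Let $F\in\mathcal F$, and let $D$ be an $n$-domino with the orientation of $\Delta$ and with lowest corner $x$. Take the set $K$ associated with $G=(F-x)/L_n$. The children of $D$ correspond to the closed cubes of side $1/\ell$ that tile $\overline\Delta$. Let $\mathcal C$ be the set of these closed cubes that meet $K$. They cover $K$, so they make up more than three quarters of all the cubes. Each site in a corresponding child of $D$ is at distance at least
$$L_n\big(\delta-\sqrt d/\ell\big)\ge\delta\ell-\sqrt d>2$$
from $F$, and so is not in $\widehat F$.

It remains to see that $\mathcal C$ is connected. Split it into two nonempty parts. The unions of the two parts are closed sets that cover $K$ and both meet it, so they share a point $y\in K$. The cubes that contain $y$ all belong to $\mathcal C$, and they form a connected set for our adjacency relation. Hence some cube of the first part is adjacent to some cube of the second.
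\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm.top}]
Take $\ell$ as in Lemma~\ref{lem.compact}. Let $F\in\mathcal F$, and let $D$ be an $n$-domino, with $n\ge 1$, that is mixed for some coloring $\sigma$. By Lemma~\ref{lem.mixed}, the connected set of children given by Lemma~\ref{lem.compact} contains both colors. It thus contains two adjacent children of different colors. In other words, one of the mixed subdominoes $D'$ of $D$ is disjoint from $\widehat F$, and for it $\mu_{D'}^\sigma(E_F)=0$. The average~\eqref{def.mu} has at most $M$ terms, so
$$I_D(F)\le\Big(1-\frac 1M\Big)\max_{D'}I_{D'}(F),$$
where the maximum is over the subdominoes of $D$. By induction, for all $n$-dominoes $D$ and all $F\in \mathcal F$,
$$I_D(F)\le b_n:=\Big(1-\frac1M\Big)^n.$$
Therefore~\eqref{hyp.main} holds, with $\varepsilon_n=0$, and Proposition~\ref{prop.main} applies. Finally, $b_n=L_n^{-\gamma}$ for some $\gamma>0$. For large $R$, the bound~\eqref{stretched} then follows from~\eqref{concl.main}, applied with the largest $k$ such that $\sqrt d\,L_k\le R$. For small $R$ it suffices to adjust $C$.
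\end{proof}

\begin{rem}\emph{
The vacant set percolates in a truly $d$-dimensional way. Let $k>n$, and assume that $Z_D<1$ for all $n$-dominoes $D\subset\Lambda_k$. Partition $\Lambda_k$ into its occupied sites, taken one by one, and the connected components of its free sites. Start with $\Lambda_k$ white, and turn the parts black one at a time. As in~\eqref{covered}, no $n$-domino of $\Lambda_k$ is ever mixed. So all the $n$-cubes of $\Lambda_k$ become black at the same step, and the part added at this step meets all of them. With Lemma~\ref{lem.tail}, this shows that for $u\le u_0$, with probability tending to one as $k\to\infty$, a single component of free sites of $\Lambda_k$ comes within distance $(\log L_k)^C$ of every site of $\Lambda_k$, for some constant $C$.}
\end{rem}

\subsection{Non-permeable classes: construction of a measure with $u_*=0$}

Let $\mathcal F$ be stable under similarities and under taking closed subsets, and assume that it is not permeable. Note that $\overline{\mathcal F}$ is now just the closure of $\mathcal F$.

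We first find a compact set $H$ of zero volume, contained in some $G\in\overline{\mathcal F}$, and an open ball $B$ such that $B\setminus H$ is disconnected. If $\mathbb R^d\in\overline{\mathcal F}$, we take $G=\mathbb R^d$ and let $H$ be a sphere. Otherwise, all sets in $\overline{\mathcal F}$ have zero volume by~\eqref{density}. One of them, say $G$, must then disconnect some ball $B$, and we take $H=G\cap\overline B$.

The next lemma says that finitely many copies of $H$ enclose a ball, in a way that resists small shifts.

\begin{lem}\label{lem.enclose}
After applying a similarity to $H$ and $G$, one can find $\varepsilon\in(0,1)$ and rotations $O_1,\dots,O_k$ with the following property. For all $t_1,\dots,t_k\in B(0,\varepsilon/2)$, every continuous path from $B(0,\varepsilon/2)$ to the unit sphere meets $\bigcup_{i\le k}(t_i+O_iH)$.
\end{lem}

\begin{proof}
Write $B\setminus H$ as a disjoint union of two nonempty open sets $U$ and $V$. As $H$ has empty interior, their closures cover $B$. As $B$ is connected, these closures share a point $y\in B$. Take $\rho>0$ with $B(y,3\rho)\subset B$, and then $v\in V$ and $w\in U$, both in $B(y,\rho)$. The closed ball with center $v$ and radius $\|w-v\|$ is contained in $B$. After a similarity we may assume that $v=0$ and $\|w\|=1$. Choose $\varepsilon\in (0,1)$ such that
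$$B(0,\varepsilon)\subset V,\qquad B(w,2\varepsilon)\subset U,\qquad B(0,1+\varepsilon)\subset B,$$
and choose rotations such that the balls $B(O_iw,\varepsilon)$ cover the unit sphere.

Let $\pi$ be a path from $B(0,\varepsilon/2)$, stopped when it first reaches the unit sphere. It ends in $B(O_iw,\varepsilon)$ for some $i$. The path $O_i^{-1}(\pi-t_i)$ then stays in $B$, starts in $V$ and ends in $U$. So it meets $H$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm.top}]
Since $H$ is compact and has zero volume, there is a sequence $r_j\to\infty$ such that ${\rm Vol}(H^{2/r_j})\le 2^{-j}$ for all $j\ge 1$. If $G_j\in\mathcal F$ is close enough to $G$, then every point of $H$ is within distance $1/r_j$ of $G_j$. The set $H_j=G_j\cap H^{1/r_j}$ then belongs to $\mathcal F$, and is at Hausdorff distance at most $1/r_j$ from $H$. Define
$$Q=\sum_{j\ge 1}\sum_{i=1}^k r_j^{-d}\int_{\mathbb R^d}\delta_{t+r_jO_iH_j}\,dt.$$
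This measure is stationary and carried by $\mathcal F$. It is admissible, since
$$Q\big(F\cap B(x,1)\neq\emptyset\big)\le k\sum_{j\ge 1}{\rm Vol}\big(H_j^{1/r_j}\big)\le k\sum_{j\ge1}{\rm Vol}\big(H^{2/r_j}\big)\le k.$$

Fix $u>0$, and realize $\eta_u$ through independent Poisson processes of shifts $t$, with intensity $ur_j^{-d}$, one for each pair $(i,j)$. Let $\mathcal E_j$ be the event that for each $i\le k$, the process with index $(i,j)$ has a point in $B(0,\varepsilon r_j/2)$. These events are independent and have the same positive probability, so almost surely infinitely many of them occur. The closed unit neighborhood of $t+r_jO_iH_j$ contains $t+r_jO_iH$. Hence, by Lemma~\ref{lem.enclose}, on $\mathcal E_j$ no path in $\mathcal V^u$ joins $B(0,\varepsilon r_j/2)$ to the sphere of radius $r_j$. The components of the open set $\mathcal V^u$ are path connected, so almost surely they are all bounded.
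\end{proof}

\section{Proof of Theorem~\ref{thm.growth}}\label{sec.growth}

\subsection{Slow growth: proof of $u_*>0$}

Fix an integer $j_0$ with $2^{j_0}\ge 2d$. Every $n$-domino is then contained in an open ball of radius $R_n=2^{j_0}L_n$. By Lemma~\ref{lem.size}, for any positive numbers $t_n$, the choice
\begin{equation}\label{choice}
b_n=2d\,(32d)^nL_n^{1-d}\,t_n\qquad\text{gives}\qquad\varepsilon_n\le q(R_n,t_n)<\infty.
\end{equation}
By Proposition~\ref{prop.main}, it suffices to choose $(\ell_n)$ and $(t_n)$ so that~\eqref{hyp.main} holds.

Assume first (a). Take $t_n=R_n^s$, and let $\ell_n=\ell$ be a fixed power of two, with $32d\,\ell^{s-d+1}\le 1/2$. Then $b_n\lesssim 2^{-n}$, and $M_n$ does not depend on $n$. Moreover $\sum_n\varepsilon_n<\infty$ by (a), because the $R_n$ are distinct powers of two. So~\eqref{hyp.main} holds.

Assume now (b). We use much sparser scales, in order to make the factor $(32d)^n$ a small power of $\log L_n$. Fix an integer $\kappa\ge 2$ with $32d\,\kappa^{1-a}\le 1/2$, and take
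$$L_n=2^{\kappa^n}\quad\text{for }n\ge 1,\qquad\text{and}\qquad t_n=R_n^{d-1}(\log R_n)^{-a}.$$
The ratios $\ell_n=L_n/L_{n-1}$ are integers, at least equal to two. By~\eqref{choice}, one has $b_n\lesssim(32d\,\kappa^{-a})^n$. For $n\ge 1$ one also has $M_{n+1}\le 2dL_n^{d\kappa}$, so that $\log M_{n+1}\lesssim\kappa^n$. Therefore
$$b_n\log M_{n+1}\lesssim(32d\,\kappa^{1-a})^n\le 2^{-n},\qquad\text{and}\qquad M_{n+1}\varepsilon_n\lesssim L_n^{d\kappa}\,q(R_n,t_n)\lesssim L_n^{-1}.$$
Again~\eqref{hyp.main} holds, which proves the first part of Theorem~\ref{thm.growth}. \qed

\begin{proof}[Proof of Corollary~\ref{cor.lattice}]
The measure $Q=\sum_{i\in I}\delta_{A_i}$ is admissible. The process $\eta_u$ is obtained by taking an independent Poisson number of copies of each $A_i$, and this number is nonzero with probability $p=1-e^{-u}$. Under either assumption, we have checked above that Proposition~\ref{prop.main} applies. For small $u$ there is thus almost surely an infinite free cluster, and it avoids the removed sets since $A_i\subset\widehat A_i$.
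\end{proof}

\subsection{A measure with $u_*=0$ when $a<1$}

The obstacles will be flat gratings. Fewer than $\log R$ of them, suitably interlaced, make a solid wall of size $R$, and there are of order $R$ independent positions where this can happen.

For $k\ge 1$, set $r_k=2^{2^k}$ and $g_k=\lceil(\log r_k)^a\rceil$, and let
$$G_k=\{0\}\times\big(g_k\mathbb Z\cap[-4r_k,4r_k]\big)\times[-4r_k,4r_k]^{d-2}.$$
Denote by $G_{k,1}=G_k,G_{k,2},\dots,G_{k,d}$ its images under the cyclic permutations of the coordinates, and define the stationary measure
$$Q=\sum_{k\ge 1}\sum_{l=1}^d\frac{g_k}{2^kr_k^{d-1}}\int_{\mathbb R^d}\delta_{t+G_{k,l}}\,dt.$$
The unit neighborhood of $G_k$ has volume at most a constant times $r_k^{d-1}/g_k$, so $Q$ is admissible.

Let us check~\eqref{growth}. Let $F$ be a translate of $G_{k,l}$, let $R\ge 2$, and set $\rho=\min(R,r_k)$. Since $g_k\ge(\log\rho)^a$, one has uniformly in $k$ and $x$,
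$$|\widehat F\cap B(x,R)|\lesssim\Big(1+\frac\rho{g_k}\Big)\rho^{d-2}\lesssim\frac{\rho^{d-1}}{(\log\rho)^a}\lesssim\frac{R^{d-1}}{(\log R)^a}.$$

We now show that $u_*=0$. By monotonicity it suffices to consider $u\in(0,1]$. For $j\in\mathbb Z$, define the wall $W_j=\{j\}\times[-2r_k,2r_k]^{d-1}$. For $0\le i<2g_k$, let
$$J_i=\Big[\frac i2,\frac{i+1}2\Big)+g_k\mathbb Z,\qquad T_{j,i}=\Big[j,j+\frac12\Big)\times\big(J_i\cap[0,r_k]\big)\times[0,r_k]^{d-2}.$$
The sets $T_{j,i}$ are disjoint, and each has volume at least $r_k^{d-1}/(8g_k)$. Consider the Poisson process of the shifts $t$ of $G_k$. Each $T_{j,i}$ contains one of its points, independently, with probability at least $1-\exp(-u2^{-k-3})\ge u2^{-k-4}$.

Say that $j$ is \textit{closed} if this happens for all $0\le i<2g_k$. In this case $W_j$ is disjoint from $\mathcal V^u$. Indeed, let $x\in W_j$, take $i$ such that $x_2\in J_i$, and let $t\in T_{j,i}$ be one of the shifts. The first coordinate of $x-t$ is within $1/2$ of $0$, the second one is within $1/2$ of $g_k\mathbb Z$, and all coordinates are at most $3r_k$ in absolute value. So ${\rm dist}(x,t+G_k)<1$.

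Different integers $j$ are closed independently. Since $a<1$, we have $kg_k=o(\log r_k)$, so each $j$ is closed with probability at least
$$\big(u2^{-k-4}\big)^{2g_k}=r_k^{-o(1)},\qquad\text{as }k\to\infty.$$
Hence, with probability tending to one, there is a closed integer in each of the intervals $[r_k,2r_k]$ and $[-2r_k,-r_k]$. The same holds in the other coordinate directions, using the sets $G_{k,l}$. The $2d$ walls obtained in this way contain the boundary of a box that contains $(-r_k,r_k)^d$. Almost surely this occurs for infinitely many $k$, and then all components of $\mathcal V^u$ are bounded. This completes the proof of Theorem~\ref{thm.growth}. \qed

\end{document}
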